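\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bA}{\mathbf A}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\GCC}{\mathcal{GCC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Asymptotic traffic independence]{Asymptotic Traffic Independence:\\ a Short Proof through the Moments of the Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Male proved that independent permutation invariant families of random matrices are asymptotically traffic independent when each of them converges in traffic distribution and has a factorization property, and that their union inherits this property.

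We give a self-contained proof of about one page. Convergence and factorization together amount to a single statement about the joint moments of the entries, rescaled according to the rank of a graph. These moments obey a product formula that is exact for each dimension and for any number of families, and the theorem is the limit of that formula. The proof needs no M\"obius function, no cumulants, no induction on the number of families, and no separate argument for the factorization property.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Presentation of the article}

By a theorem of Voiculescu \cite{Voi}, large independent random matrices with unitarily invariant laws are asymptotically free. If the laws are only invariant under permutations of the basis, the separate $^*$-distributions no longer determine the joint one. Male \cite{Male} found the missing data, a collection of moments indexed by connected graphs called the \emph{traffic distribution}. His main theorem \cite[Theorem~1.8]{Male} computes the joint limit of independent families from their separate limits, by a rule called \emph{traffic independence}. The theory is developed in \cite{CDM}, and the theorem is applied in recent work such as \cite{GJKP,Imb}.

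We know of two proofs. Male's \cite[Section~2.4]{Male} deals with two families and has four stages.
\begin{enumerate}
\item The injective trace of a two-colored graph is split into one factor for each color, and the resulting power of $N$ is identified (Lemmas 2.13, 2.18 and 2.21 there).
\item These factors involve disconnected graphs. They are split further using the M\"obius function of the partition lattice and its multiplicativity (Lemmas 2.6, 2.9 and 2.22).
\item To obtain the factorization property of the union, a product of injective traces is expanded over a second class of partitions (Lemma 2.24), and the first two stages are run again.
\item An induction, which rests on the third stage and on the associativity of the product (Proposition 2.12), gives the case of $L$ families.
\end{enumerate}
Gabriel \cite{GabI,GabII} proves a counterpart of the theorem in the language of partition algebras. His limiting rule is defined by cumulants attached to a geodesic order on partitions, and a further theorem expresses it through exclusive moments, which correspond to injective traces.

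The proof given here works with one quantity. To a graph $G$, connected or not, we attach the mean value of the product of the entries that $G$ prescribes at distinct indices, multiplied by $N^{r(G)}$. Here $r(G)$ is the number of vertices minus the number of components. Call this number $m_N[G]$. Let $G_\ell$ consist of the edges of $G$ that belong to the $\ell$-th family and of \emph{all} the vertices of $G$. Independence and invariance give at once
\[
 m_N[G]=N^{\,r(G)-\sum_\ell r(G_\ell)}\ \prod_{\ell=1}^L m_N[G_\ell].
\]
The exponent is minus the number of independent cycles in the graph of colored components. Moreover, one equivalence (Lemma \ref{lem:sampling}) translates the convergence and the factorization property, taken together, into a statement about $m_N$. It is read in one direction for the hypotheses and in the other for the conclusions. Stages (3) and (4) therefore disappear, and stage (2) is replaced by a triangular system whose inverse is never computed.

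The ingredients have clear precedents. The splitting of moments of entries and the use of Euler's relation on the graph of colored components are due to Male. The normalization $N^{r(G)}$ is that of Gabriel's exclusive cumulants \cite[Definition~5.5]{GabI}, and Lemma \ref{lem:sampling} is a form of his equivalence between the convergence of moments and of exclusive moments \cite{GabI}. The expansion \eqref{eq:finiteN} for disconnected graphs appears, in terms of injective traces, in the work of Au, C\'ebron, Dahlqvist, Gabriel and Male \cite[Section~4.2 of the arXiv version]{ACDGM}. That paper and \cite{CdSH} also handle several colors at once, in order to prove independence over the diagonal. Comparing arbitrary and injective maps is standard for graph limits \cite[Chapter~5]{Lov}. Our contribution is to show that the whole theorem follows from the equivalence and the exact formula above, so that the rest of the earlier machinery can be dropped. No result of these works is used in the proof.

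Section \ref{sec:statement} contains the definitions and the statement, and Section \ref{sec:proof} the complete proof. Section \ref{sec:examples} gives two examples and two complements.

\subsection*{Notations and preliminaries}

We write $[N]=\{1,\dots,N\}$ and $(N)_k=N(N-1)\cdots(N-k+1)$. The set of partitions of a finite set $V$ is $\mathcal P(V)$, and $|\pi|$ is the number of blocks of $\pi$. All limits are taken as $N\to\infty$.

A family $\bA_N=(A_j)_{j\in J}$ consists of $N\times N$ complex random matrices whose entries have finite moments of every order. The index set $J$ does not depend on $N$. The family is \emph{permutation invariant} if, for each permutation $\sigma$ of $[N]$, the array $(A_j(\sigma(i),\sigma(k)))_{j,i,k}$ has the same law as $(A_j(i,k))_{j,i,k}$.

Connectedness of a directed graph is understood without regard to orientation. We use one fact of graph theory, \emph{Euler's relation}: in a finite graph, the number
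\[
 \#\text{edges}-\#\text{vertices}+\#\text{components}
\]
is nonnegative, and it vanishes exactly when the graph is a forest. (It counts the edges outside a spanning forest.)

\section{Statement of the Main Theorem}\label{sec:statement}

The notions in this section are those of \cite[Chapters 1 and 2]{Male}.

\subsection{Convergence in traffic distribution}

\begin{definition}[Graphs and their traces]
A \emph{$^*$-graph} $G$ is a finite directed graph $(V,E)$ with $V\neq\emptyset$, in which each edge $e$ carries a label $x_{\gamma(e)}^{\varepsilon(e)}$ with $\gamma(e)\in J$ and $\varepsilon(e)\in\{1,*\}$. Loops, multiple edges and isolated vertices are allowed. We write $c(G)$ for the number of connected components. A connected $^*$-graph is a \emph{$^*$-test graph}. Given a family $\bA_N$ and a map $\phi:V\to[N]$, set
\[
 W_G(\phi)=\prod_{e=(u,v)\in E}A_{\gamma(e)}^{\varepsilon(e)}\big(\phi(v),\phi(u)\big),
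 \qquad
 \Tr G(\bA_N)=\sum_{\phi:V\to[N]}W_G(\phi).
\]
\end{definition}

\begin{definition}[Convergence and factorization]\label{def:conv}
The family $\bA_N$ \emph{converges in traffic distribution} if the limit
\[
 \tau[T]=\lim\E\Big[\frac1N\Tr T(\bA_N)\Big]
\]
exists for each $^*$-test graph $T$. It has the \emph{factorization property} if, in addition, for all $K\ge2$ and all $^*$-test graphs $T_1,\dots,T_K$,
\[
 \E\Big[\prod_{k=1}^K\frac1N\Tr T_k(\bA_N)\Big]\longrightarrow\prod_{k=1}^K\tau[T_k].
\]
\end{definition}

In \cite[Theorem~1.8]{Male} these conditions are written for traces of $^*$-graph polynomials, which is equivalent. Indeed, a $^*$-graph monomial $g$ is a $^*$-test graph with two marked vertices, possibly equal, and $\Tr g(\bA_N)$ is the trace of the $^*$-test graph in which these two vertices are merged. Every $^*$-test graph arises in this way, and the conditions pass to linear combinations by multilinearity. Directed cycles give the traces of words in the matrices and their adjoints, so convergence in traffic distribution implies convergence in $^*$-distribution.

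\subsection{Asymptotic traffic independence}

For $\pi\in\mathcal P(V)$, the quotient $G^\pi$ is obtained by merging the vertices of each block of $\pi$ and keeping all the edges with their labels.

\begin{definition}[Injective version]
The \emph{injective version} of a function $\tau$ on $^*$-test graphs is the function $\tau^0$ such that, for each $^*$-test graph $T$ with vertex set $V$,
\begin{equation}\label{eq:inj}
 \tau[T]=\sum_{\pi\in\mathcal P(V)}\tau^0[T^\pi].
\end{equation}
By recursion on $|V|$, this relation defines a bijection $\tau\leftrightarrow\tau^0$.
\end{definition}

Now let $J$ be a disjoint union $J_1\sqcup\dots\sqcup J_L$, and give the color $\ell$ to the edges $e$ with $\gamma(e)\in J_\ell$. Let $G_\ell$ be the $^*$-graph formed by all the vertices of $G$ and the edges of color $\ell$.

\begin{definition}[Colored components and the product]\label{def:product}
A \emph{colored component} of $G$ is a connected component of some $G_\ell$ that has at least one edge. Their set is $\CC(G)$, and $\ell(S)$ is the color of $S\in\CC(G)$. The \emph{graph of colored components} $\GCC(G)$ is bipartite. Its nodes are the colored components and the vertices of $G$ lying in two or more of them, and each such vertex is joined to the colored components that contain it.

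For each $\ell$, let $\tau_\ell$ be a function on the $^*$-test graphs labeled in $J_\ell$, equal to $1$ on the graph with one vertex and no edge. The \emph{product} of $\tau_1,\dots,\tau_L$ is the function $\tau$ whose injective version is
\begin{equation}\label{eq:product}
 \tau^0[T]=\one\big(\GCC(T)\text{ is a tree}\big)\prod_{S\in\CC(T)}\tau^0_{\ell(S)}[S].
\end{equation}
If $T$ has no edge, the empty graph $\GCC(T)$ counts as a tree, so that $\tau[T]=1$.
\end{definition}

\begin{theorem}[Asymptotic traffic independence, Male]\label{thm:main}
Let $\bA_N^{(\ell)}=(A_j)_{j\in J_\ell}$, $\ell=1,\dots,L$, be independent families of random matrices. Suppose that
\begin{enumerate}
\item at least $L-1$ of the families are permutation invariant;
\item each $\bA_N^{(\ell)}$ converges in traffic distribution, with limit $\tau_\ell$;
\item each $\bA_N^{(\ell)}$ has the factorization property.
\end{enumerate}
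Then the union $\bA_N=\bA_N^{(1)}\cup\dots\cup\bA_N^{(L)}$ converges in traffic distribution, its limit is the product of $\tau_1,\dots,\tau_L$, and it has the factorization property.
\end{theorem}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Presentation of the method}

The \emph{rank} of a $^*$-graph $G$ with vertex set $V$ is $r(G)=|V|-c(G)$. For a family $\bA_N$ and $N\ge|V|$, we sample the indices with and without replacement:
\[
 \tau_N[G]=\frac{N^{r(G)}}{N^{|V|}}\sum_{\phi:V\to[N]}\E\,W_G(\phi),
 \qquad
 m_N[G]=\frac{N^{r(G)}}{(N)_{|V|}}\sum_{\substack{\phi:V\to[N]\\ \text{injective}}}\E\,W_G(\phi).
\]
Any function on $^*$-test graphs, such as $\tau$ or $\tau^0$, is extended to all $^*$-graphs by taking the product of its values on the connected components.

If $G$ has components $T_1,\dots,T_K$, then $\tau_N[G]=\E\big[\prod_k\frac1N\Tr T_k(\bA_N)\big]$. Hence $\bA_N$ converges in traffic distribution to $\tau$ and has the factorization property if and only if $\tau_N[G]\to\tau[G]$ for every $^*$-graph $G$. The first lemma transfers this statement to $m_N$.

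\subsection{Two lemmas}

\begin{lemma}[Sampling with and without replacement]\label{lem:sampling}
Let $\bA_N$ be any family of random matrices and $\tau$ any function on $^*$-test graphs. Then $\tau_N[G]\to\tau[G]$ for every $^*$-graph $G$ if and only if $m_N[G]\to\tau^0[G]$ for every $^*$-graph $G$.
\end{lemma}

\begin{proof}
A map $\phi:V\to[N]$ is determined by the partition $\pi$ of $V$ into level sets and by an injection $\psi$ of the blocks into $[N]$, and $W_G(\phi)=W_{G^\pi}(\psi)$. Since $r(G^\pi)=|\pi|-c(G^\pi)$, this gives
\begin{equation}\label{eq:finiteN}
 \tau_N[G]=\sum_{\pi\in\mathcal P(V)}a_N(\pi)\,m_N[G^\pi],
 \qquad
 a_N(\pi)=\frac{(N)_{|\pi|}}{N^{|\pi|}}\,N^{c(G^\pi)-c(G)}.
\end{equation}
If every block of $\pi$ lies within one component of $G$, then $c(G^\pi)=c(G)$ and $a_N(\pi)$ tends to $a(\pi):=1$. Otherwise $c(G^\pi)<c(G)$ and $a_N(\pi)$ tends to $a(\pi):=0$. A partition of the first kind is a choice of one partition for each component. So the product of the relations \eqref{eq:inj} over the components of $G$ reads
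\begin{equation}\label{eq:limit}
 \tau[G]=\sum_{\pi\in\mathcal P(V)}a(\pi)\,\tau^0[G^\pi].
\end{equation}

If $m_N\to\tau^0$, then \eqref{eq:finiteN} tends to \eqref{eq:limit} term by term, and $\tau_N\to\tau$. Conversely, suppose that $\tau_N\to\tau$, and use induction on $|V|$. Apart from the partition $\pi_0$ into singletons, every $\pi$ gives a graph with fewer vertices than $G$, so its term in \eqref{eq:finiteN} tends to its term in \eqref{eq:limit}. By subtraction, $a_N(\pi_0)\,m_N[G]\to\tau^0[G]$, and $a_N(\pi_0)\to1$.
\end{proof}

\begin{lemma}[The rank and the colored components]\label{lem:rank}
The integer $\beta(G)=\sum_{\ell}r(G_\ell)-r(G)$ is nonnegative. It vanishes if and only if $\GCC(T)$ is a tree for every connected component $T$ of $G$.
\end{lemma}

\begin{proof}
Let $B$ be the bipartite graph on $V\sqcup\CC(G)$ that joins each colored component $S$ to every vertex in its vertex set $V_S$. It has one connected component for each component $T$ of $G$. That component is $\GCC(T)$ together with some nodes of degree at most one, so it is a tree exactly when $\GCC(T)$ is. Euler's relation for $B$ concerns the number
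\[
 \sum_{S\in\CC(G)}|V_S|-\big(|V|+|\CC(G)|\big)+c(G)=\sum_{S\in\CC(G)}r(S)-r(G).
\]
This number is $\beta(G)$, because the rank is additive over components and is zero on an isolated vertex.
\end{proof}

\subsection{Proof of the asymptotic traffic independence and of the factorization property}

Fix a $^*$-graph $G$ and $N\ge|V|$. For each injection $\phi:V\to[N]$, the independence of the families gives
\[
 \E\,W_G(\phi)=\prod_{\ell=1}^L\E\,W_{G_\ell}(\phi).
\]
Any two injections differ by a permutation of $[N]$. By hypothesis (1), at most one of these factors depends on $\phi$. The average of their product over $\phi$ is therefore the product of their averages, that is,
\begin{equation}\label{eq:exact}
 m_N[G]=N^{-\beta(G)}\prod_{\ell=1}^L m_N[G_\ell].
\end{equation}
By hypotheses (2) and (3), Lemma \ref{lem:sampling} applies to $\bA_N^{(\ell)}$ and shows that $m_N[G_\ell]\to\tau_\ell^0[G_\ell]$. In this limit the isolated vertices of $G_\ell$ contribute factors $1$, and the other components are the colored components of color $\ell$. Hence, by Lemma \ref{lem:rank},
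\[
 m_N[G]\longrightarrow\one\big(\beta(G)=0\big)\prod_{S\in\CC(G)}\tau^0_{\ell(S)}[S]=\tau^0[G],
\]
where $\tau$ is the product \eqref{eq:product}. Lemma \ref{lem:sampling}, applied now to $\bA_N$, yields $\tau_N[G]\to\tau[G]$ for every $^*$-graph $G$. For connected $G$ this is the convergence in traffic distribution to the product, and for disconnected $G$ it is the factorization property. Theorem \ref{thm:main} is proved. \qed

\section{Examples and Complements}\label{sec:examples}

\subsection{Classical large matrices}

By Lemma \ref{lem:sampling}, hypotheses (2) and (3) can be checked in a single computation: it suffices that $m_N[G]$ has a limit which is a product over the components of $G$. We illustrate this on two models for which \cite[Chapter~3]{Male} proves the two hypotheses separately.

\begin{example}[Uniform permutation matrices]
The entries are $0$ or $1$. So neither $W_G$ nor $r(G)$ changes if we turn each edge labeled $x^*$ into a reversed edge labeled $x$, and then keep one copy of each repeated directed edge. Let $k$ edges remain. If two of them have the same source or the same target, then $m_N[G]=0$. Otherwise the graph is a disjoint union of directed paths and directed cycles, $m_N[G]=N^{r(G)}/(N)_k$, and $k-r(G)$ is the number of cycles. Thus $m_N[G]$ tends to $1$ if every component has become a directed path, and to $0$ otherwise.
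\end{example}

\begin{example}[Real Wigner matrices]
Let $X_N=(\xi_{ij}/\sqrt N)$ be real symmetric, with independent centered entries on and above the diagonal. Assume that the $\xi_{ij}$, $i<j$, have a fixed common law of variance $1$, that the $\xi_{ii}$ have a fixed common law, and that all moments are finite. Then $m_N[G]=C_G\,N^{r(G)-|E|/2}$, where $C_G$ does not depend on $N$. By centering, $C_G=0$ if some pair of vertices is joined by exactly one edge. Otherwise $r(G)\le|E|/2$, with equality exactly when $G$ is a forest with each edge doubled, and in that case $C_G=1$. Thus $m_N[G]$ tends to $1$ if every component is a double tree, and to $0$ otherwise.
\end{example}

\subsection{On the convergence and the factorization property}

Identity \eqref{eq:exact} uses only independence and hypothesis (1). It therefore gives information under other assumptions on the separate families.

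\begin{remark}[Speed of convergence]
Let $1/N\le\epsilon_N\to0$, and suppose that $\tau_N[G]-\tau_\ell[G]=O(\epsilon_N)$ for each $\ell$ and each $^*$-graph $G$ labeled in $J_\ell$. Both $a_N(\pi)-a(\pi)$ and $N^{-\beta(G)}-\one(\beta(G)=0)$ are $O(1/N)$. So every limit in Section \ref{sec:proof} holds with error $O(\epsilon_N)$, and $\tau_N[G]-\tau[G]=O(\epsilon_N)$ for each $^*$-graph $G$.
\end{remark}

\begin{remark}[Without factorization]
The induction in Lemma \ref{lem:sampling} also shows that $\tau_N[G]$ has a limit for every $G$ if and only if $m_N[G]$ has a limit for every $G$. By \eqref{eq:exact}, this property passes from the separate families to their union, and
\[
 \lim m_N[G]=\one\big(\beta(G)=0\big)\prod_{\ell=1}^L\lim m_N[G_\ell].
\]
This recovers the convergence noted in \cite[Remark~2.23]{Male}, in the setting considered by Gabriel \cite{GabII}.
\end{remark}

\end{document}
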